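\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\let\le\leqslant
\let\ge\geqslant
\def\Langle{\langle\!\langle}
\def\Rangle{\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\numberwithin{equation}{subsection}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }
  {\unskip\nobreak\hfill$\square$\par\medskip}

\begin{document}

\title{Semirigidity of profinite iterated monodromy groups\\
by elementary moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pink proved that the geometric profinite iterated monodromy group of a
postcritically finite quadratic polynomial is determined up to conjugacy by the
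shape of the critical orbit. This rests on a semirigidity property of the
generators. We give a short proof of that property which covers the periodic and
the strictly pre-periodic case together and uses no information on the structure
of the group. It shows that on every finite level any two admissible systems of
generators are connected, up to a common conjugation, by finitely many moves that
conjugate one generator by another.

The same argument yields the semirigidity theorem of Adams and Hyde in arbitrary
degree. A variant yields semirigidity including the odometer, which Pink left
open in the strictly pre-periodic case.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\begingroup
\renewcommand{\theequation}{0.\arabic{equation}}

Let $f$ be a quadratic polynomial over a field of characteristic not~$2$ whose
finite critical point $p_0$ has a finite forward orbit. With $p_i:=f^i(p_0)$
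there are unique integers $r>s\ge0$ such that $p_1,\ldots,p_r$ are distinct and
$p_{r+1}=p_{s+1}$. The critical point is \emph{periodic} if $s=0$ and
\emph{strictly pre-periodic} otherwise.

The iterated preimages of a generic point form a regular rooted binary tree~$T$,
and the geometric monodromy of the iterates of $f$ is a closed subgroup of
$W:=\Aut(T)$. It is topologically generated by inertia elements $b_1,\ldots,b_r$
at the points $p_1,\ldots,p_r$. Write $\sigma$ for the involution exchanging the
two halves of~$T$, and $(u,v)$ for the automorphism acting on them through $u$
and~$v$. The ramification of $f$ gives the following relations
(see \cite[\S1.9]{Pink}):
\begin{equation}\label{Rel}
\text{$b_i$ is $W$-conjugate to}\quad
\begin{cases}
(b_r,1)\,\sigma & \text{for $i=1$ when $s=0$,}\\
\sigma          & \text{for $i=1$ when $s>0$,}\\
(b_s,b_r)       & \text{for $i=s+1$ when $s>0$,}\\
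(b_{i-1},1)     & \text{for all other $i$.}
\end{cases}
\end{equation}
Pink \cite[Thm.~0.3]{Pink} showed that these relations suffice to identify the
group:

\begin{Thm}\label{Main}
For fixed $r>s\ge0$, the closed subgroups of $W$ that are topologically generated
by a solution $b_1,\ldots,b_r$ of {\rm(\ref{Rel})} form a single conjugacy class.
\end{Thm}

The purpose of this article is a simpler proof. We obtain the theorem in the
sharper form of \cite[Thms.~2.4.1 and 3.4.1]{Pink}, called \emph{semirigidity}:
if $G$ is the closed group generated by a model solution $a_1,\ldots,a_r$, then
after a common conjugation any other solution consists of $G$-conjugates of
the~$a_i$ and topologically generates~$G$. See Theorem~\ref{Semirigid}.

The natural approach is an induction over the levels of~$T$. If the induction
hypothesis supplies arbitrary conjugating elements of~$G$, then lifting them to
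the next level requires knowing which pairs $(x,y)$ lie in~$G$. We avoid this
question by proving more: on each finite level, any solution can be transformed
into the model by a common conjugation and finitely many \emph{moves}, each of
which conjugates one generator by another. It is then enough to lift a single
move. Moreover, moves never change the subgroup generated, so generation needs no
separate argument.

The proof occupies Subsections \ref{Finite} and \ref{Semi} and depends only on the
elementary preparations in Section~\ref{Gen}. It has these by-products:

\begin{enumerate}
\item[$\bullet$] For $r=2$ every move is a common conjugation, which gives the
rigidity of the Basilica generators: see Corollary~\ref{Rigid}.
\item[$\bullet$] With changes in notation only, the proof works for unicritical
polynomials of any degree: see Theorem~\ref{DegreeD}.
\item[$\bullet$] By keeping track of a cyclic order on the generators we can
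include their product in the semirigidity statement: see Theorem~\ref{Odo}.
\end{enumerate}

\medskip
We turn to earlier work. Pink's proof consists of two separate inductions, one
for $s=0$ and one for $s>0$. Both use the self-replication of $G$ and a
generation property of pro-$p$ groups \cite[Lem.~1.3.2]{Pink}. The second also
uses that the generators are involutions, a decomposition of $G$ into a normal
subgroup and a dihedral group, and the determination of all quotients $xy^{-1}$
for $(x,y)\in G$ \cite[Props.~3.1.4 and 3.2.4, Lem.~3.2.7]{Pink}. Adams and Hyde
\cite{AH} extended the theorem to unicritical polynomials. Their proof comes after
an analysis of the orders of the generators, the branch structure and the first
level stabilizer \cite[\S\S4.1--4.4]{AH}, and it replaces the pro-$p$ argument by
a separate rigidity lemma. None of these ingredients is needed here. For related
results on cubic polynomials see Hlushchanka, Lukina and Wardell~\cite{HLW}.

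The closest precursor of our method is due to Nekrashevych. For $(r,s)=(3,1)$ he
parametrizes the triples of conjugates of the generators by binary sequences. A
group of automorphisms that conjugate one generator by another acts
level-transitively on these sequences, and he deduces that the closure of the
group generated does not depend on the parameter. See \cite{N07} and
\cite[\S2.4]{N14}, and \cite[\S8]{N07} for the periodic case with $r=3$. The moves
themselves are the standard basis-conjugating automorphisms of a free group
\cite{McCool}. They are combined with the wreath recursions of general polynomials
in \cite{N09}, and the lifting of Dehn twists is the main tool of Bartholdi and
Nekrashevych in~\cite{BN}. Thus neither the moves nor the idea of lifting them
originates here. Likewise the induction over levels, the normalization in
Lemma~\ref{Normal} and the passage to the limit follow~\cite{Pink}. Our
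contribution is the observation that, once redundant moves are discarded, the
lifting takes a few lines for all $r$ and $s$ at once and replaces all the
structure theory.

\endgroup

\section{Generalities}\label{Gen}

\subsection{Basics}

For $n\ge0$ let $T_n$ be the part of $T$ within distance $n$ of the root, and put
$W_n:=\Aut(T_n)$. Then $W_0=1$, and $W$ is the inverse limit of the finite groups
$W_n$ under the surjective restriction maps. In particular $W$ is compact, and a
closed subgroup $H\subset W$ is determined by its images $H_n\subset W_n$.
Identifying both halves of $T$ with $T$ gives decompositions
$$W=(W\times W)\rtimes\langle\sigma\rangle
\qquad\text{and}\qquad
W_n=(W_{n-1}\times W_{n-1})\rtimes\langle\sigma\rangle \quad (n\ge1),$$
compatible with restriction, in which $\sigma^2=1$ and
$\sigma\,(u,v)=(v,u)\,\sigma$.

We fix integers $r>s\ge0$. A \emph{tuple} in a group $\Gamma$ is an element
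$\bc=(c_1,\ldots,c_r)$ of~$\Gamma^r$. The subgroup generated by its entries is
written $\langle\bc\rangle$, and for $\Gamma=W$ its closure is written
$\Langle\bc\Rangle$. Restrictions of tuples are taken entry by entry. We write
$\bb\sim\bc$ if for each $i$ the entries $b_i$ and $c_i$ are conjugate
in~$\Gamma$, by an element that may depend on~$i$. Conjugating all entries by the
same element of $\Gamma$ is called a \emph{common conjugation}.

\subsection{The recursion}

To a tuple $\bc$ in $W_{n-1}$ we associate the tuple $\Phi(\bc)$ in $W_n$ with the
entries
\begin{equation}\label{PhiDef}
\Phi_1(\bc):=
\begin{cases}
(c_r,1)\,\sigma & \text{if $s=0$,}\\
\sigma & \text{if $s>0$,}
\end{cases}
\qquad\quad
\Phi_{j+1}(\bc):=
\begin{cases}
(c_j,1) & \text{if $j\ne s$,}\\
(c_s,c_r) & \text{if $j=s$,}
\end{cases}
\end{equation}
for $1\le j<r$. The same formulas apply to tuples in~$W$, and then
$\Phi(\bc)|_{T_n}=\Phi(\bc|_{T_{n-1}})$. The relations (\ref{Rel}) say precisely
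that $\bb\sim\Phi(\bb)$.

Iterating $\Phi$ on the trivial tuple in $W_0$ produces compatible tuples in
all~$W_n$. Their limit is the unique tuple $\ba$ in $W$ with $\ba=\Phi(\ba)$. This
is the model solution of~\cite{Pink}, and we put $G:=\Langle\ba\Rangle$.

Conjugation by $(u,v)$ takes $(x,y)$ to $(uxu^{-1},vyv^{-1})$, and conjugation by
$(u,u)$ takes $(x,1)\,\sigma$ to $(uxu^{-1},1)\,\sigma$. Therefore, both in $W$
and on finite levels,
\begin{equation}\label{PhiSim}
\bc\sim\bc'\quad\Longrightarrow\quad\Phi(\bc)\sim\Phi(\bc').
\end{equation}

\subsection{Moves}

For distinct indices $j$ and $k$, the \emph{move} $M_{jk}$ replaces the entry
$c_j$ of a tuple by $c_kc_jc_k^{-1}$ and keeps all other entries. It is a bijection
of~$\Gamma^r$. We write $\bb\approx\bc$ if $\bb$ arises from $\bc$ by finitely many
moves, inverse moves and common conjugations. This is an equivalence relation.

\begin{Lem}\label{Moves}
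\begin{enumerate}
\item[(a)] Conjugating one entry of a tuple by a word in the other entries does
not change its class under~$\approx$.
\item[(b)] If $\bb\approx\bc$, there are $w\in\Gamma$ and $x_i\in\langle\bc\rangle$
with $b_i=(wx_i)c_i(wx_i)^{-1}$ for all~$i$ and
$\langle\bb\rangle=w\langle\bc\rangle w^{-1}$.
\item[(c)] The effect of $M_{jk}$ on a tuple can be achieved by a common
conjugation followed by the inverses of the moves $M_{\ell k}$ with $\ell\ne j,k$.
\end{enumerate}
\end{Lem}

\begin{Proof}
For (a) apply one move or inverse move for each letter of the word. For (b) note
that a move changes neither the subgroup generated by the entries nor their
conjugacy classes in that subgroup, and that moves commute with common
conjugations. For (c) conjugate the whole tuple by its $k$-th entry, and undo the
effect on the entries with index $\ell\ne j,k$.
\end{Proof}

\section{Conjugacy of generators}\label{Conj}

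\subsection{Finite levels}\label{Finite}

In the next two lemmas $n\ge1$, and $\bc$ and $\bc'$ denote tuples in~$W_{n-1}$.

\begin{Lem}\label{Normal}
If $\bb\sim\Phi(\bc)$, then $\bb\approx\Phi(\bc')$ for some $\bc'\sim\bc$.
\end{Lem}

\begin{Proof}
After a common conjugation we have $b_1=\Phi_1(\bc)$. For $1\le j<r$ write
$b_{j+1}=w_j\Phi_{j+1}(\bc)w_j^{-1}$. The move $M_{j+1,1}$ replaces $w_j$ by
$b_1w_j$, and $b_1$ lies outside the subgroup $W_{n-1}\times W_{n-1}$ of
index~$2$. So we may assume that every $w_j$ has the form $(u_j,v_j)$. Put
$c'_j:=u_jc_ju_j^{-1}$ for $j<r$, and put $c'_r:=c_r$ if $s=0$ and
$c'_r:=v_sc_rv_s^{-1}$ if $s>0$. Then $\bb=\Phi(\bc')$.
\end{Proof}

\begin{Lem}\label{Lift}
If $\bc\approx\bc'$, then $\Phi(\bc)\approx\Phi(\bc')$.
\end{Lem}

\begin{Proof}
A common conjugation of $\bc$ by $u$ conjugates $\Phi(\bc)$ by $(u,u)$. It remains
to treat a single move $\bc'=M_{jk}(\bc)$. By Lemma \ref{Moves}~(c) we may discard
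one move for each value of~$k$. We discard $M_{rk}$ for $k<r$, and also $M_{sr}$ if
$s>0$. Thus we may assume that
\begin{equation}\label{Allowed}
j<r\qquad\text{and}\qquad(j,k)\ne(s,r).
\end{equation}
Put $\bb:=\Phi(\bc)$ and
$$g:=\begin{cases}
b_{k+1} & \text{if $k<r$,}\\
b_1^2=(c_r,c_r) & \text{if $k=r$ and $s=0$,}\\
b_1b_{s+1}b_1^{-1}=(c_r,c_s) & \text{if $k=r$ and $s>0$.}
\end{cases}$$
In each case $g$ has the form $(c_k,*)$, and by (\ref{Allowed}) it is a word in the
entries of $\bb$ other than~$b_{j+1}$. If $j\ne s$, then $b_{j+1}=(c_j,1)$. If
$j=s$, then $k\ne s,r$ and so $g=(c_k,1)$. Either way, conjugating $b_{j+1}$ by $g$
turns its first coordinate into $c_kc_jc_k^{-1}$ and preserves the second. Since
$j<r$, the entry $c_j$ occurs nowhere else in (\ref{PhiDef}). Hence the resulting
tuple is $\Phi(\bc')$, and Lemma \ref{Moves}~(a) applies.
\end{Proof}

\begin{Prop}\label{Trans}
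For every $n\ge0$ and every tuple $\bb$ in $W_n$ with $\bb\sim\ba|_{T_n}$ we have
$\bb\approx\ba|_{T_n}$.
\end{Prop}

\begin{Proof}
There is nothing to show for $n=0$. For $n\ge1$ we have
$\ba|_{T_n}=\Phi(\ba|_{T_{n-1}})$, so Lemma \ref{Normal} gives
$\bb\approx\Phi(\bc)$ for some $\bc\sim\ba|_{T_{n-1}}$. By induction
$\bc\approx\ba|_{T_{n-1}}$, and Lemma \ref{Lift} gives
$\Phi(\bc)\approx\ba|_{T_n}$.
\end{Proof}

\subsection{Semirigidity}\label{Semi}

The following statement contains Theorem~\ref{Main}. It is
\cite[Thm.~2.4.1]{Pink} for $s=0$ and \cite[Thm.~3.4.1]{Pink} for $s>0$.

\begin{Thm}\label{Semirigid}
These three conditions on a tuple $\bb$ in $W$ are equivalent:
\begin{enumerate}
\item[(a)] $\bb\sim\Phi(\bb)$, that is, $\bb$ satisfies {\rm(\ref{Rel})}.
\item[(b)] $\bb\sim\ba$.
\item[(c)] For some $w\in W$ and $x_1,\ldots,x_r\in G$ we have
$b_i=(wx_i)a_i(wx_i)^{-1}$ for all~$i$.
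\end{enumerate}
Every $w$ occurring in {\rm(c)} satisfies $\Langle\bb\Rangle=wGw^{-1}$.
\end{Thm}

\begin{Proof}
Clearly (c) implies (b). If (b) holds, then (\ref{PhiSim}) gives
$\bb\sim\ba=\Phi(\ba)\sim\Phi(\bb)$, which is~(a).

Assume (a). Then $\bb|_{T_n}\sim\ba|_{T_n}$ for all~$n$. Indeed this is trivial for
$n=0$, and by induction and (\ref{PhiSim}) we have
$$\bb|_{T_n}\ \sim\ \Phi(\bb|_{T_{n-1}})\ \sim\ \Phi(\ba|_{T_{n-1}})\ =\ \ba|_{T_n}.$$
So Proposition \ref{Trans} shows that $\bb|_{T_n}\approx\ba|_{T_n}$. Let $X_n$ be
the set of all $(w,x_1,\ldots,x_r)\in W\times G^r$ for which the equations in (c)
hold on~$T_n$. These sets are closed and decreasing, and they are non-empty by
Lemma \ref{Moves}~(b). By compactness they have a common point, which proves~(c).

Finally, for any $w$ in (c) the closed group $H:=w^{-1}\Langle\bb\Rangle w$ is
contained in~$G$. Since $\bb|_{T_n}\approx\ba|_{T_n}$, Lemma \ref{Moves}~(b) shows
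that the finite groups $H_n\subset G_n$ are conjugate in~$W_n$. They are therefore
equal for all~$n$, and so $H=G$.
\end{Proof}

\subsection{Small cases}

For $(r,s)=(2,0)$ the next result is \cite[Thm.~2.5.6]{Pink}, where it is obtained
by computing the sizes of conjugacy classes and centralizers.

\begin{Cor}\label{Rigid}
If $r\le2$, one can take all $x_i=1$ in Theorem {\rm\ref{Semirigid}~(c)}.
\end{Cor}

\begin{Proof}
By Lemma \ref{Moves}~(c) every move now acts as a common conjugation. Hence each of
the sets $X_n$ meets the compact set $W\times\{1\}^r$, and so does their
intersection.
\end{Proof}

\section{Variants}

\subsection{Higher degree}

In this subsection only, fix an integer $d\ge2$ and a non-zero class
$\omega\in\BZ/d\BZ$. Let $\sigma$ have order~$d$, put $W_0:=1$ and
$W_n:=W_{n-1}^{\,d}\rtimes\langle\sigma\rangle$, and let $W$ be the inverse limit.
The $d$ coordinates are indexed by $\BZ/d\BZ$. We write $e_t(u)$ for the element
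with coordinate $u$ at $t$ and $1$ elsewhere, and $\sigma$ acts by
$\sigma e_t(u)\sigma^{-1}=e_{t+1}(u)$. Define $\Phi$ by (\ref{PhiDef}), with
$e_0(u)$ in place of $(u,1)$ and $e_0(c_s)\,e_\omega(c_r)$ in place of $(c_s,c_r)$.
Define $\ba$ and $G$ as before.

\begin{Thm}\label{DegreeD}
Theorem {\rm\ref{Semirigid}} remains true in this setting.
\end{Thm}

\begin{Proof}
Throughout, replace $(u,u)$ by $(u,\ldots,u)$, and read the coordinate $0$ as the
first one and the remaining coordinates as the second. In Lemma \ref{Normal} the
image of $b_1$ generates $W_n/W_{n-1}^{\,d}$, so a power of $M_{j+1,1}$ brings $w_j$
into $W_{n-1}^{\,d}$. Its coordinates at $0$ and $\omega$ serve as $u_j$ and~$v_j$.
In Lemma \ref{Lift} for $k=r$, take $g:=b_1^d=(c_r,\ldots,c_r)$ if $s=0$, and
$g:=b_1^{-\omega}b_{s+1}b_1^{\omega}=e_{-\omega}(c_s)\,e_0(c_r)$ if $s>0$. Nothing
else changes.
\end{Proof}

The model generators in \cite[Thm.~1.1]{AH} satisfy condition (a) for this~$\Phi$.
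Thus we recover the semirigidity of the model groups, which is the group
theoretical content of \cite[Thm.~1.2]{AH}.

\subsection{Odometers}

We return to degree~$2$. The product $a_0:=a_1\cdots a_r$ corresponds to the inertia
at infinity and is an \emph{odometer}, meaning that it is transitive on every level
of~$T$. For $s=0$ Pink showed that $a_0$ can be included in the semirigidity
statement \cite[Thm.~2.7.6]{Pink}, and in \cite[\S3.9]{Pink} he left the case $s>0$
open. To treat both cases we restrict the moves to the familiar Hurwitz moves.

A \emph{cyclic tuple} is a tuple $\bc$ together with a cyclic order on the set of
indices. If $k$ is the immediate predecessor of~$j$, we let $c_j$ \emph{pass} $c_k$
by applying $M_{jk}$ and then placing $j$ immediately before~$k$. Let $\simeq$ be the
equivalence relation generated by passes and common conjugations. As
$c_kc_j=(c_kc_jc_k^{-1})\,c_k$, a pass preserves the conjugacy class in
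$\langle\bc\rangle$ of the product of all entries in their cyclic order. We make
$\Phi(\bc)$ into a cyclic tuple by transporting the order along
$j\mapsto j+1\bmod r$.

\begin{Prop}\label{CycTrans}
Any two cyclic tuples $\bb,\bb'$ in $W_n$ with $\bb\sim\bb'\sim\ba|_{T_n}$ satisfy
$\bb\simeq\bb'$.
\end{Prop}

\begin{Proof}
For $n=0$ this holds because passes connect any two cyclic orders. The induction
step is that of Proposition \ref{Trans}, once Lemmas \ref{Normal} and \ref{Lift} are
established for~$\simeq$.

In Lemma \ref{Normal}, instead of applying $M_{j+1,1}$, let $b_{j+1}$ pass each of the
other entries in turn. This restores the cyclic order and conjugates $b_{j+1}$ by a
product of the other entries. Among these only $b_1$ lies outside
$W_{n-1}\times W_{n-1}$, so the product also lies outside, which is all that was used.
At the end give $\bc'$ the cyclic order corresponding to that of~$\bb$.

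In Lemma \ref{Lift}, suppose that $\bc'$ arises when $c_j$ passes~$c_k$. If the
remaining $r-2$ entries then pass $c_k$ as well, the original cyclic order is
restored, and the total effect is a common conjugation by~$c_k$. So we may again
discard one value of $j$ for each~$k$ and assume (\ref{Allowed}). Put
$\bb:=\Phi(\bc)$. If $k<r$, let $b_{j+1}$ pass $g:=b_{k+1}$. If $k=r$, let $b_{j+1}$
pass~$b_1$, then the remaining $r-2$ entries, and then $b_1$ once more. This
conjugates $b_{j+1}$ by $g:=b_1pb_1$, where $p$ is a product of those $r-2$ entries.
Since $j\ne s$ here, the second coordinate of $p$ is $1$ if $s=0$ and $c_r$ if $s>0$.
In both cases (\ref{PhiDef}) gives $g=(c_r,*)$. As in Lemma \ref{Lift} we therefore
arrive at the tuple $\Phi(\bc')$, and it carries the required cyclic order.
\end{Proof}

\begin{Thm}\label{Odo}
Let $r>s\ge0$, let $b_1,\ldots,b_r\in W$ satisfy {\rm(\ref{Rel})}, and put
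$b_0:=b_1\cdots b_r$. Then there are $w\in W$ and $x_0,\ldots,x_r\in G$ with
$b_i=(wx_i)a_i(wx_i)^{-1}$ for all $0\le i\le r$.
\end{Thm}

\begin{Proof}
By Theorem \ref{Semirigid} we have $\bb\sim\ba$. Give $\bb|_{T_n}$ and $\ba|_{T_n}$ the
standard cyclic order. By Proposition \ref{CycTrans}, a common conjugate of the first
arises from the second by passes and their inverses. These preserve the group $G_n$
and the $G_n$-conjugacy classes of the entries and of their product. So the $r+1$
equations can be solved on every~$T_n$, and by compactness of $W\times G^{r+1}$ they
can be solved on~$T$.
\end{Proof}

\end{document}
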